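\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\FL}{\mathfrak{L}}
\newcommand{\Fz}{\mathfrak{z}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\HO}{\mathbf{H}}
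\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\Hit}{\mathtt{h}}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[The stacky P=W conjecture in genus zero and one]{A short proof of the stacky P=W conjecture\\ in genus zero and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Davison's theorem that the stacky P=W conjecture holds, in every rank, for curves of genus at most one. In genus one we obtain the nonabelian Hodge isomorphism by varying the complex structure on a surface. The comparison of filtrations rests on the fact that only finitely many conjugacy classes of matrices have a given characteristic polynomial. The proof uses no Hall algebras and no Donaldson--Thomas theory.
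\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Da} Davison extended the P=W conjecture of de Cataldo, Hausel and Migliorini \cite{dCHM12} to the Borel--Moore homology of moduli stacks. His main theorem is that this ``PS=WS conjecture'' is true in genus zero and one. In this paper we reprove that theorem from linear algebra and the general properties of mixed Hodge modules. The saving comes from never calculating the homology of either stack. It is enough to know that the two sides are deformations of each other, and to know which perverse sheaves can occur.

\subsection{The two stacks and their filtrations}
Fix a smooth connected projective complex curve $C$ of genus $g$, and a rank $r\geq 1$. Let $\Mst^{\Betti}$ be the stack of $r$-dimensional representations of $\pi_1(C)$, and $\Mst^{\Dol}$ the stack of semistable Higgs bundles on $C$ of rank $r$ and degree zero. Each has a morphism $\JH\colon\Mst\to\Msp$ to its coarse moduli space. Classical nonabelian Hodge theory \cite{Si94} gives a homeomorphism $\Gamma\colon\Msp^{\Betti}\to\Msp^{\Dol}$ compatible with direct sums. We write $\Hit\colon\Msp^{\Dol}\to\Lambda$ for the Hitchin map.

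Put $v=r^2(g-1)$ and $\BQ_{\vir}=\BQ[2v](v)$. On each side consider
\[
\CK=\JH_*\BD\BQ_{\vir},\qquad \HO=\HO(\Msp,\CK)=\HO^{\BM}(\Mst,\BQ_{\vir}).
\]
The space $\HO^{\Betti}$ has a weight filtration $W$. There are also two perverse filtrations, the first of which is defined on both sides:
\begin{equation}\label{filts}
\FL^j\HO=\HO(\Msp,\ptau^{\leq j}\CK),\qquad
\FH^i\HO^{\Dol}=\HO(\Lambda,\ptau^{\leq i}\Hit_*\CK^{\Dol}).
\end{equation}
Our proof shows, for $g\leq 1$, that these spaces inject into $\HO$. Hence $\Gr^{\FL}_j\HO^{\Dol}$ is, up to shift, the cohomology of the perverse sheaf $\pH^j\CK^{\Dol}$, and it has its own perverse filtration
\begin{equation}\label{smallh}
\Fh^m\Gr^{\FL}_j\HO^{\Dol}=\HO(\Lambda,\ptau^{\leq m}\Hit_*\pH^j\CK^{\Dol})[-j].
\end{equation}
We will see that this is the image of $\FH^{m+j}\cap\FL^j$.

\subsection{The PS=WS theorem}
The following is \cite[Thm.~A]{Da}. Equations \eqref{B0} and \eqref{B} are Conjectures $\mathrm{B}^0$ and B of that paper.

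\begin{thmx}\label{main}
Let $g\leq 1$. There is a natural isomorphism of graded vector spaces $\Upsilon\colon\HO^{\Betti}\to\HO^{\Dol}$ which identifies the two filtrations $\FL$ and satisfies, for all $i,j\in\BZ$,
\begin{align}
\Upsilon\bigl(W_{2i}\FL^0\HO^{\Betti}\bigr)&=\FH^i\FL^0\HO^{\Dol},\label{B0}\\
\Upsilon\bigl(W_{2i-j}\Gr^{\FL}_j\HO^{\Betti}\bigr)&=\Fh^{i-j}\Gr^{\FL}_j\HO^{\Dol}.\label{B}
\end{align}
\end{thmx}

Our $\Upsilon$ comes from an isomorphism of complexes $\Gamma_*\CK^{\Betti}\cong\CK^{\Dol}$. We prove the statements about filtrations for \emph{every} such isomorphism, so they also hold for the one used in \cite{Da}.

\begin{remark}
In \cite{Da} the right side of \eqref{B} is written $\FH^{i-j}\Gr^{\FL}_j$. The index must be counted from perverse degree $j$, as in \eqref{smallh}. This agrees with the explanation that follows Conjecture B there, and with the degrees calculated in \cite[\S6.1]{Da}. If the right side were read as the image of $\FH^{i-j}\cap\FL^j$, the formula would fail for $g=0$, $r=1$, $i=j=2$, where it would say $\BQ=0$.
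\end{remark}

\subsection{Earlier work and outline of the proof}
Genus zero is immediate. In genus one, both stacks parametrise sheaves of length $r$ on a surface, namely $(\BC^*)^2$ and $\Pic^0(C)\times\BA^1$. We share this starting point with \cite{Da}. There, both complexes $\CK$ are then determined by PBW theorems for cohomological Hall algebras, and $\Upsilon$ is defined by matching generators. This relies on vanishing cycles, dimensional reduction, the integrality theorem \cite{DM}, the calculation of BPS sheaves \cite{Da2}, and a globalisation following \cite{KV}. The isomorphism was extended to all genera in \cite{DHS}. Our argument, which is special to low genus, has three steps.

\smallbreak
\emph{Purity} (\S\ref{comm}). We show that for the surface $\BA^2$ the complex $\CK$ is a sum of pure complexes of an explicit shape. The statement is known \cite{Da2}. The closest earlier proof is that of Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia \cite{JKMRS}, who treat Quot schemes and pass to the stack in a limit. They detect weights by hyperbolic localisation at the origin, an exact functor studied by Braden and Mautner \cite{BMa} and analogous to the weight functors of \cite{MV}. They combine this with a purity theorem of Schiffmann and Vasserot for semi-nilpotent quiver varieties, and with a factorisation argument.

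We use the same principle, with two changes. We work on the stack itself, where the required purity follows from Jordan normal form, by sorting commuting pairs according to the class of the first matrix as in \cite{FF}. We also use one functor for every characteristic polynomial, not just the nilpotent one. Together these functors detect every simple object, so no factorisation or induction on $r$ is needed. Their exactness is checked by a direct calculation.

\smallbreak
\emph{Degrees} (\S\ref{betti}, \S\ref{dol}). On each summand, the filtrations are read off from the cohomology of a torus. This is the calculation made for Hilbert schemes in \cite{dCHM13}.

\smallbreak
\emph{Transport} (\S\ref{final}). We define $\Upsilon$ by parallel transport in Deligne's family of $t$-connections \cite{Si97}. Hennecart \cite{He} compares the stacks through this family in all genera, in the setting of relative Hall algebras. In genus one we need only the rank one family, and local constancy holds because a smooth family of surfaces is locally a product.

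\section{Background}\label{back}

\subsection{Hodge theory}
All functors are derived. We use the same symbol for a complex of mixed Hodge modules and its underlying complex of sheaves, on which we ignore Tate twists. We write $\CH^j$ for the cohomology module lifting $\pH^j$. Besides the six operations, we use two standard facts.
\begin{enumerate}
\item[(H1)] Mixed Hodge modules have finite length, and simple ones are pure. A module whose composition factors all have weight $j$ is pure and semisimple. A bounded complex $K$ with $\CH^jK$ pure of weight $j$ for every $j$ is isomorphic to $\bigoplus_j\CH^jK[-j]$. See \cite[\S4.5]{Sa}.
\item[(H2)] For a connected linear algebraic group $Z$, the cohomology $\HO^j(\pt/Z,\BQ)$ is pure of weight $j$, and vanishes for odd $j$. See \cite[9.1.1]{De}.
\end{enumerate}

Our stacks have the form $R/\GL_r$. As usual, direct images along $p\colon R/\GL_r\to X$ are defined by approximation. Let $E_N$ be the space of surjections $\BC^N\to\BC^r$, and $p_N\colon(R\times E_N)/\GL_r\to X$ the induced map. In any bounded range of degrees, and for $N\gg0$,
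\[
p_!\BQ=p_{N,!}\BQ[2rN](rN),\qquad p_*\BD\BQ=\BD p_!\BQ .
\]
The complex of sheaves $p_!\BQ$ depends only on the underlying topological spaces with their $\GL_r$-action, and commutes with base change. The functors we apply on $X$ have finite cohomological amplitude. We may therefore argue one bounded truncation at a time, and infinite direct sum decompositions are meant in this sense.

\subsection{Sheaves of finite length}
For a smooth quasi-projective surface $S$, let $R(S)$ be the space of length $r$ sheaves $F$ on $S$ with a basis of $\HO^0(S,F)$. It is open in the Quot scheme of $\CO_S^{\oplus r}$. The stack of length $r$ sheaves is $\Mst(S)=R(S)/\GL_r$. We write
\[
p\colon\Mst(S)\to\Sym^rS,\qquad \CK_S=p_*\BD\BQ
\]
for the support map and the direct image of the dualising complex.

Let $\lambda=(\lambda_1,\ldots,\lambda_l)$ be a partition of $r$ with $l=l(\lambda)$ parts. The stratum $S_\lambda\subset\Sym^rS$ consists of the cycles $\sum\lambda_is_i$ with the $s_i$ distinct. Let $A_\lambda$ be the group of permutations of $\{1,\ldots,l\}$ preserving $i\mapsto\lambda_i$. The finite map
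\[
\nu_\lambda\colon S^l\to\Sym^rS,\qquad (s_1,\ldots,s_l)\mapsto\textstyle\sum\lambda_is_i
\]
restricts over $S_\lambda$ to a Galois covering with group $A_\lambda$, whose total space is the space of $l$-tuples of distinct points. For a finite-dimensional rational representation $H$ of $A_\lambda$, put
\[
\CP_S(\lambda,H)=\bigl(H\otimes\nu_{\lambda,*}\BQ_{S^l}[2l](l)\bigr)^{A_\lambda}.
\]
Since $\nu_\lambda$ is finite, this is a perverse sheaf, and it is the intermediate extension of its restriction to $S_\lambda$. Its formation commutes with homeomorphisms of surfaces and with restriction to open subsets of $S$. If $H$ is a polarisable Hodge structure of weight $j$ with an action of $A_\lambda$, then $\CP_S(\lambda,H)$ is a pure Hodge module of weight $j$.

\subsection{Families}
Let $\CS\to T$ be a holomorphic submersion of complex manifolds with two-dimensional fibres. Using the relative Douady space \cite{Pou} in place of the Quot scheme, we obtain $R(\CS/T)$ and a support map
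\[
p\colon R(\CS/T)/\GL_r\to\Sym^r(\CS/T)
\]
to the fibrewise symmetric power, which is again stratified by partitions. The formation of $R$ commutes with analytification and with base change in $T$. For an open subset $\mathcal U\subset\CS$, the preimage of $\Sym^r(\mathcal U/T)$ in $R(\CS/T)$ is $R(\mathcal U/T)$.

\begin{lemma}\label{loc}
The cohomology sheaves of $p_!\BQ$ are locally constant on each stratum of $\Sym^r(\CS/T)$.
\end{lemma}
\begin{proof}
Let $z=\sum\lambda_is_i$ lie over $t_0\in T$, with the $s_i$ distinct. Write $D_\rho\subset\BC^2$ for the open ball of radius $\rho$. After shrinking $T$, choose disjoint neighbourhoods of the $s_i$, each isomorphic over $T$ to $D_2\times T$ with $s_i=(0,t_0)$. The cycles $\sum\lambda_i(w_i,t)$ with $w_i\in D_1$ form a neighbourhood $B\cong D_1^l\times T$ of $z$ in its stratum.

Let $U$ be the disjoint union of $l$ copies of $D_1$, with centres $0_i$. Translating the $i$th copy by $w_i$ defines an open embedding $U\times B\hookrightarrow\CS\times_TB$ over $B$. Over $b\in B$, it takes the fixed cycle $z_0=\sum\lambda_i0_i$ to the cycle $b$. Since $R(U\times B/B)=R(U)\times B$, the preimage of $B$ in $R(\CS/T)$ is equivariantly homeomorphic, over $B$, to the product of $B$ with the fibre of $R(U)$ over $z_0$. The lemma follows by base change.
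\end{proof}

\section{Commuting matrices}\label{comm}

In this section $S=\BA^2$, so that $R(S)$ is the space of pairs $(x,y)$ of commuting $r\times r$ matrices. We call a complex on $\Sym^rS$ \emph{constructible} if its cohomology sheaves are local systems on the strata $S_\lambda$. Near each point, $\Sym^rS$ is the product of a stratum and a stratified cone. So constructibility is preserved by Verdier duality, by perverse truncation, and by taking subquotients of perverse sheaves. In particular $\CK_S$ is constructible, by Lemma \ref{loc} with $T=\pt$.

\subsection{Simple objects}

\begin{lemma}\label{simple}
Every simple constructible mixed Hodge module on $\Sym^rS$ has the form $\CP_S(\lambda,H)$, with $H$ a nonzero pure Hodge structure.
\end{lemma}
\begin{proof}
Such a module $\CP$ is the intermediate extension of its restriction to some stratum $S_\lambda$. Let $M$ be the pullback of this restriction to the space $U\subset S^l$ of tuples of distinct points. It is pure, and its underlying complex is a local system in degree $-2l$. The complement of $U$ in $\BC^{2l}$ is a finite union of linear subspaces of complex codimension two, so $U$ is simply connected. Put $H=\HO^{-2l}(U,M)(-l)$. The adjunction morphism
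\[
H\otimes\BQ_U[2l](l)\to M
\]
is $A_\lambda$-equivariant. It is an isomorphism, since it is one on the underlying local systems. Thus $H$ is pure, and $\CP$ agrees with $\CP_S(\lambda,H)$ on $S_\lambda$. Both are intermediate extensions, so they are isomorphic.
\end{proof}

\subsection{Fixing the characteristic polynomial}
Let $\pi\colon\Sym^r\BA^2\to\Sym^r\BA^1$ be induced by the first coordinate, so that $\pi p$ records the eigenvalues of $x$. For a point $\iota_a\colon\{a\}\hookrightarrow\Sym^r\BA^1$, consider the functor
\[
F_a=\iota_a^!\pi_*,
\]
with values in complexes of mixed Hodge structures. We evaluate it on the simple objects and on $\CK_S$.

\begin{lemma}\label{test}
For every $a$, the complex $F_a\CP_S(\lambda,H)$ is concentrated in degree zero. If $a=\sum\lambda_ia_i$ with the $a_i$ distinct, it is isomorphic to $H$.
\end{lemma}
\begin{proof}
The map $\pi\nu_\lambda$ is the projection $\BA^{2l}\to\BA^l$ followed by the finite map $\bar\nu_\lambda\colon\BA^l\to\Sym^r\BA^1$, $(a_i)\mapsto\sum\lambda_ia_i$. Hence
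\[
\pi_*\nu_{\lambda,*}\BQ[2l](l)=\bar\nu_{\lambda,*}\BQ_{\BA^l}[2l](l)=\bar\nu_{\lambda,*}\BD\BQ_{\BA^l}.
\]
By base change, $\iota_a^!$ takes this to the homology of the finite set $\bar\nu_\lambda^{-1}(a)$. So
\[
F_a\CP_S(\lambda,H)=\bigl(H\otimes\HO_0(\bar\nu_\lambda^{-1}(a),\BQ)\bigr)^{A_\lambda}.
\]
For $a$ as in the second statement, $\bar\nu_\lambda^{-1}(a)$ is a single free $A_\lambda$-orbit.
\end{proof}

\begin{lemma}\label{jordan}
For every $a$, the mixed Hodge structure $\CH^j(F_a\CK_S)$ is pure of weight $j$, and it vanishes unless $j\in2\BZ_{\geq0}$.
\end{lemma}
\begin{proof}
By base change, $\CH^j(F_a\CK_S)=\HO^{\BM}_{-j}(\mathfrak N_a,\BQ)$, where $\mathfrak N_a$ is the stack of commuting pairs $(x,y)$ in which $x$ has eigenvalues $a$. There are finitely many conjugacy classes of such $x$. The part of $\mathfrak N_a$ lying over the class of $x$ is $\Fz/Z$, where $\Fz$ is the algebra of matrices commuting with $x$, and $Z$ is its group of units.

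The group $Z$ is Zariski open in the vector space $\Fz$. So it is connected, and $\Fz/Z$ is a smooth stack of dimension zero which is a vector bundle over $\pt/Z$. Therefore
\[
\HO^{\BM}_{-j}(\Fz/Z,\BQ)\cong\HO^j(\pt/Z,\BQ),
\]
which has the asserted properties by (H2). Now add the conjugacy classes one at a time, in order of increasing dimension. This filters $\mathfrak N_a$ by closed substacks, and both properties pass through the long exact sequences in Borel--Moore homology.
\end{proof}

\subsection{The decomposition}

\begin{proposition}\label{decomp}
There are pure Hodge structures $H_{\lambda,j}$ of weight $j$, with actions of $A_\lambda$, and an isomorphism of complexes of mixed Hodge modules
\[
\CK_{\BA^2}\cong\bigoplus_{j\in2\BZ_{\geq0}}\bigoplus_{\lambda}\CP_{\BA^2}(\lambda,H_{\lambda,j})[-j].
\]
\end{proposition}
\begin{proof}
By Lemmas \ref{simple} and \ref{test} and induction on length, $F_a$ sends every constructible mixed Hodge module to a complex concentrated in degree zero. So it is exact on such modules, and
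\[
F_a(\CH^j\CK_S)\cong\CH^j(F_a\CK_S).
\]
Let $\CP_S(\lambda,H)$ be a composition factor of $\CH^j\CK_S$, and take $a=\sum\lambda_ia_i$ with the $a_i$ distinct. By Lemma \ref{test}, $H$ is a nonzero subquotient of $\CH^j(F_a\CK_S)$. By Lemma \ref{jordan}, $j\in2\BZ_{\geq0}$ and $H$ has weight $j$. Thus every composition factor of $\CH^j\CK_S$ has weight $j$, and (H1) gives the result.
\end{proof}

\section{The Betti side}\label{betti}

From here until the end of \S\ref{naht} we take $g=1$, so that $\BQ_{\vir}=\BQ$. The fundamental group is abelian, and its finite-dimensional representations are the finite length sheaves on
\[
S^{\Betti}=\Spec\BC[\pi_1(C)]\cong(\BC^*)^2\subset\BA^2.
\]
So $\Mst^{\Betti}=\Mst(S^{\Betti})$, the coarse moduli space is $\Sym^rS^{\Betti}$, and $\JH=p$. Restricting Proposition \ref{decomp} to this open subset of $\Sym^r\BA^2$ gives an isomorphism of complexes of mixed Hodge modules
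\begin{equation}\label{Bdec}
\CK^{\Betti}\cong\bigoplus_{j\in2\BZ_{\geq0}}\bigoplus_\lambda\CP_{S^{\Betti}}(\lambda,H_{\lambda,j})[-j].
\end{equation}

\begin{lemma}\label{W}
Let $\CP=\CP_{S^{\Betti}}(\lambda,H)$, with $H$ pure of weight $j$. Then $\HO^n(\Msp^{\Betti},\CP)$ is pure of weight $j+2(n+l)$.
\end{lemma}
\begin{proof}
It is a summand of $H\otimes\HO^{n+2l}((\BC^*)^{2l},\BQ)(l)$, and the $k$th cohomology group of an algebraic torus is pure of weight $2k$.
\end{proof}

\section{The Dolbeault side}\label{dol}

Let $\hat C=\Pic^0(C)$, and normalise the Poincar\'e bundle at a point $c\in C$. We use the following classical fact \cite{Mu}, \cite[Ch.~14]{Po}. Over any base scheme, the Fourier--Mukai transform is an equivalence from flat families of length $r$ sheaves on $\hat C$ to families of semistable vector bundles of rank $r$ and degree zero on $C$. It takes the skyscraper sheaf at a line bundle to that line bundle.

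Since $\omega_C$ is trivial, a Higgs field is an endomorphism with coefficients in the line $\HO^0(C,\omega_C)$. It therefore preserves the Harder--Narasimhan filtration, and a Higgs bundle is semistable exactly when its underlying bundle is. A finite length sheaf on $\hat C$ with such an endomorphism is a finite length sheaf on
\[
S^{\Dol}=\hat C\times\HO^0(C,\omega_C)\cong\hat C\times\BA^1.
\]
So $\Mst^{\Dol}\cong\Mst(S^{\Dol})$, the coarse moduli space is $\Sym^rS^{\Dol}$, and $\JH=p$. The Hitchin map records the eigenvalues of the Higgs field, so it is the projection $\Sym^rS^{\Dol}\to\Sym^r\BA^1=\Lambda$.

\begin{lemma}\label{P}
Let $\CP=\CP_{S^{\Dol}}(\lambda,H)$. The map $\HO(\Lambda,\ptau^{\leq m}\Hit_*\CP)\to\HO(\Msp^{\Dol},\CP)$ is injective, with image $\bigoplus_{n+l\leq m}\HO^n(\Msp^{\Dol},\CP)$.
\end{lemma}
\begin{proof}
The assertion passes to direct sums and summands, so we may replace $\CP$ by $\nu_{\lambda,*}\BQ[2l]$. The map $\Hit\nu_\lambda$ is the projection $\hat C^l\times\BA^l\to\BA^l$ followed by $\bar\nu_\lambda$. Hence
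\[
\Hit_*\nu_{\lambda,*}\BQ[2l]\cong\bigoplus_k\HO^k(\hat C^l,\BQ)\otimes\bar\nu_{\lambda,*}\BQ_{\BA^l}[2l-k].
\]
As $\bar\nu_\lambda$ is finite, the $k$th summand lies in perverse degree $k-l$. Its hypercohomology lies in the single degree $n=k-2l$, and $k-l=n+l$.
\end{proof}

\section{The nonabelian Hodge isomorphism and PS=WS}\label{final}

\subsection{Parallel transport}\label{naht}
Write $V=\HO^1(C,\BC)=V^{0,1}\oplus V^{1,0}$, viewed as the space of harmonic forms, and let $L=\HO^1(C,2\pi\sqrt{-1}\,\BZ)$. Let $\gamma\in L$ act on $V\times\BC$ by
\[
(u,t)\mapsto(u+\gamma^{0,1}+t\gamma^{1,0},\,t).
\]
The action is holomorphic. It is free and properly discontinuous, because $L$ projects isomorphically onto a lattice in $V^{0,1}$, with quotient $\hat C$. So the quotient is a smooth family of surfaces $\CS\to\BC$. Its fibre $S_0$ is $S^{\Dol}$. Its fibre $S_1=V/L$ is biholomorphic to $S^{\Betti}$, by taking the monodromy of the connection $d+u$.

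Define real linear maps $\varphi_t\colon V\to V$ by
\[
\varphi_t(\alpha+\theta)=\alpha+\theta+t(\bar\theta-\bar\alpha),\qquad\alpha\in V^{0,1},\ \theta\in V^{1,0}.
\]
They are invertible, since $\alpha+t\bar\theta=0$ and $\theta-t\bar\alpha=0$ imply $(1+|t|^2)\theta=0$. For $\gamma\in L$ we have $\bar\gamma=-\gamma$, so $\varphi_t(\gamma^{0,1})=\gamma^{0,1}+t\gamma^{1,0}$. The $\varphi_t$ therefore descend to a continuous family of homeomorphisms $\varphi_t\colon S_0\to S_t$.

The map $\varphi_1$ sends the Higgs line bundle $(\bar\partial+\alpha,\theta)$ to the flat connection $d+\alpha-\bar\alpha+\theta+\bar\theta$. This is the nonabelian Hodge correspondence in rank one. By compatibility with direct sums, $\Sym^r\varphi_1=\Gamma^{-1}$.

\begin{proposition}\label{transport}
Transport from $t=1$ to $t=0$ defines an isomorphism of complexes of sheaves $\Gamma_*\CK^{\Betti}\cong\CK^{\Dol}$.
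\end{proposition}
\begin{proof}
Let $\CE$ be the pullback of $p_!\BQ$ along
\[
\Msp^{\Dol}\times[0,1]\to\Sym^r(\CS/\BC),\qquad(z,t)\mapsto(\Sym^r\varphi_t)(z),
\]
and let $\CE_t$ be its restriction to $\Msp^{\Dol}\times\{t\}$. Each interval $\{z\}\times[0,1]$ maps into a single stratum, so by Lemma \ref{loc} the cohomology sheaves of $\CE$ are constant along it. Let $q$ be the projection to $\Msp^{\Dol}$. By proper base change, the restriction morphism $q_*\CE\to\CE_t$ is an isomorphism on every stalk. Using base change for $p_!$, we obtain
\[
\JH_!\BQ_{\Mst^{\Dol}}=\CE_0\xleftarrow{\ \cong\ }q_*\CE\xrightarrow{\ \cong\ }\CE_1=\Gamma_*\JH_!\BQ_{\Mst^{\Betti}}.
\]
Now apply Verdier duality, which commutes with the homeomorphism $\Gamma$.
\end{proof}

We define $\Upsilon$ by taking hypercohomology. The only choice made in its construction was the point $c$ in \S\ref{dol}. The identifications $\Mst^{\Dol}\cong\Mst(S^{\Dol})$ for varying $c$ form a family over the connected curve $C$, so they all induce the same map on Borel--Moore homology. Thus $\Upsilon$ is canonical.

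\subsection{Comparing the filtrations}

\begin{proof}[Proof of Theorem \ref{main}]
In each genus we find a decomposition $\HO^{\Betti}=\bigoplus_{j\geq0,\,m}V_{j,m}$ such that, after identifying the two sides by $\Upsilon$,
\begin{equation}\label{split}
\FL^k=\bigoplus_{j\leq k}V_{j,m},\qquad
W_k=\bigoplus_{j+2m\leq k}V_{j,m},\qquad
\FH^k=\bigoplus_{j+m\leq k}V_{j,m},
\end{equation}
and $\Fh^k\Gr^{\FL}_j=\bigoplus_{m\leq k}V_{j,m}$. The formula for $\FL^k$ will hold on both sides. This suffices: \eqref{B} follows because
\[
j+2m\leq2i-j\iff m\leq i-j,
\]
and \eqref{B0} follows by taking the summands with $j=0$ in \eqref{split}.

\smallbreak
\emph{Genus zero.} Let $(E,\eta)$ be a semistable Higgs bundle of degree zero on $\BP^1$. Write $E=\bigoplus\CO(a_i)$, and let $a$ be the largest of the $a_i$. Since $\Hom(\CO(a),\CO(a_i-2))=0$ for all $i$, the field $\eta$ kills every summand $\CO(a)$. Semistability gives $a\leq0$, so $E$ is trivial and $\eta=0$. Hence both stacks are canonically $\pt/\GL_r$, and this identification defines $\Upsilon$.

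The stack is smooth of dimension $v=-r^2$, so $\BD\BQ_{\vir}=\BQ$. The coarse moduli spaces and $\Lambda$ are points, so $\FL$ and $\FH$ are both the filtration by cohomological degree. By (H2), so is $W$. Take $V_{j,0}=\HO^j(\pt/\GL_r,\BQ)$, and $V_{j,m}=0$ for $m\neq0$.

\smallbreak
\emph{Genus one.} Recall that $\Gamma$ is the symmetric power of a homeomorphism of surfaces. So the isomorphism of Proposition \ref{transport}, or any other isomorphism $\Gamma_*\CK^{\Betti}\cong\CK^{\Dol}$, carries \eqref{Bdec} to a decomposition of complexes of sheaves
\[
\CK^{\Dol}\cong\bigoplus_{j\in2\BZ_{\geq0}}\bigoplus_\lambda\CP_{S^{\Dol}}(\lambda,H_{\lambda,j})[-j].
\]
Using \eqref{Bdec}, put
\[
V_{j,m}=\bigoplus_\lambda\HO^{m-l(\lambda)}\bigl(\Msp^{\Betti},\CP_{S^{\Betti}}(\lambda,H_{\lambda,j})\bigr)\subset\HO^{\Betti},
\]
where the term indexed by $\lambda$ lies in cohomological degree $j+m-l(\lambda)$ of $\HO^{\Betti}$.

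The complexes $\CP_S(\lambda,H_{\lambda,j})$ are perverse, which gives the formula for $\FL^k$ on both sides. Lemma \ref{W} gives the formula for $W_k$. Lemma \ref{P} gives the formula for $\Fh^k$ and, since the shift $[-j]$ raises perverse degrees by $j$, the formula for $\FH^k$. The same descriptions show that the spaces \eqref{filts} inject into $\HO$. This proves \eqref{split}, and with it the theorem.
\end{proof}

\end{document}
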